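\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exem}[thm]{Example}
\newtheorem{rema}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dist}{\operatorname{dist}}
\begin{document}
\title{Structurally stable endomorphisms in a homotopy class:\\ density and obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Smale and Shub showed that every diffeomorphism of a closed manifold is isotopic and $C^0$-close to a structurally stable one. We study the same question for endomorphisms, where singularities cannot be avoided. We prove that a continuous self-map which preserves the stable class of the tangent bundle is a uniform limit of $C^\infty$-structurally stable endomorphisms. Thus on spheres, tori and orientable manifolds of dimension at most $3$, such endomorphisms are $C^0$-dense and occur in every homotopy class. We prove also that the general answer is negative: in each dimension $n\ge4$ there is a homotopy class which contains no $C^r$-structurally stable map, for any $1\le r\le\infty$. No hyperbolicity is assumed in this second statement.
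\end{abstract}
\tableofcontents

\section{Motivations and main results}

\subsection{Stable dynamics in a given homotopy class}
Throughout, $M$ is a closed connected Riemannian manifold of dimension $n\ge1$. An \emph{endomorphism} is a $C^\infty$ map $f:M\to M$. Its \emph{singularities} are the points where $Tf$ fails to be invertible; they form a compact set $S(f)$. Two maps $f$ and $f'$ are \emph{conjugate} if $h\circ f=f'\circ h$ for some homeomorphism $h$. For $1\le r\le\infty$, a $C^r$ map is \emph{$C^r$-structurally stable} if it lies in the $C^r$-interior of its conjugacy class.

Structurally stable diffeomorphisms are in general not $C^1$-dense. Nevertheless, topology never prevents their existence:

\begin{thm}[Smale \cite{Sm73}, Shub \cite{Sh}]
Every diffeomorphism of $M$ is isotopic to a structurally stable diffeomorphism, which can be chosen arbitrarily $C^0$-close to it.
\end{thm}

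This work deals with the non-invertible counterpart of this theorem.

\begin{ques}\label{question}
Does every homotopy class of self-maps of $M$ contain a structurally stable endomorphism? Are such endomorphisms $C^0$-dense?
\end{ques}

The $C^1$-structurally stable maps are now characterized, by Iglesias, Portela and Rovella \cite{IPR2} and Tikhomirov \cite{Ti}. They are coverings, and a class as simple as that of degree $2$ on $\mathbb S^2$ contains none of them. So Question \ref{question} must be asked in higher regularity, and it concerns maps with singularities.

Much less is known about these. The circle is understood \cite{KSS}. In higher dimension there are the works of Franke on contractions \cite{Fe} and of Iglesias, Portela and Rovella on perturbations of complex polynomials \cite{IPR1}. The most general result we know is Berger's theorem \cite{Be}, which gives sufficient conditions for $C^\infty$-structural stability when the non-wandering set consists of a repellor and a hyperbolic attractor; see also \cite{BeL}. We know of no earlier result giving stable maps in all the homotopy classes of a large family of manifolds, nor of one excluding $C^\infty$-structurally stable maps from a homotopy class.

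\subsection{Stable maps in singularity theory}
A finite family of subspaces $E_i$ of a vector space $E$ is \emph{in general position} if the map $E\to\bigoplus_iE/E_i$ is onto.

An endomorphism $g$ is a \emph{Morin map} if at each singularity it takes the following form, in suitable charts of the source and the target:
\begin{equation}\label{morin}
(s,u_1,\dots,u_{n-1})\mapsto\big(s^{k+1}+u_1s+\dots+u_{k-1}s^{k-1},\,u_1,\dots,u_{n-1}\big).
\end{equation}
The integer $k\in[1,n]$ is the \emph{type} of the singularity, and singularities of type $1$ are \emph{folds}. The points of type $k$ form a submanifold $\Sigma_k$ of codimension $k$, given in \eqref{morin} by $s=u_1=\dots=u_{k-1}=0$. The fibers of $g$ are finite. If $\dim\ker Tg\le1$ everywhere and if the jet of $g$ is transverse to the Boardman strata, then $g$ is a Morin map (\cite{Mo}, \cite[Ch.~VII, \S4]{GG}).

We will use the following case of Mather's stability theorem.

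\begin{thm}[Mather \cite{Ma2,Ma4,Ma5}]\label{mather}
Let $g$ be a Morin map. Suppose that for each $z\in M$ the subspaces $T_xg(T_x\Sigma_k)$, with $k\ge1$ and $x\in\Sigma_k\cap g^{-1}(z)$, are in general position. Then each $g'$ which is $C^\infty$-close to $g$ can be written $g'=k_2\circ g\circ k_1$, where the diffeomorphisms $k_1,k_2$ tend to the identity in the $C^\infty$ topology as $g'$ tends to $g$.
\end{thm}

\subsection{Statement of the results}
\begin{defi}
A continuous map $f:M\to M$ is \emph{tangential} if the vector bundles $TM\oplus\R$ and $f^*TM\oplus\R$ are isomorphic.
\end{defi}

\begin{thm}[Density]\label{density}
Every tangential map is a uniform limit of $C^\infty$-structurally stable endomorphisms. In particular it is homotopic to such an endomorphism.
\end{thm}

When $M$ is stably parallelizable, $TM\oplus\R$ is trivial and all maps are tangential. Hence:

\begin{coro}
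If $M$ is stably parallelizable, the $C^\infty$-structurally stable endomorphisms are dense in $C^0(M,M)$. This holds for spheres, tori, compact Lie groups, orientable manifolds of dimension at most $3$, and products of these.
\end{coro}

\begin{exem}
A covering is tangential, on any manifold. An Anosov endomorphism which is neither invertible nor expanding is not structurally stable \cite{MP,Pr}. By Theorem \ref{density} it is a uniform limit of stable maps.
\end{exem}

The second result shows that Theorem \ref{density} becomes false if its hypothesis is dropped. We denote by $w_1$ the first Stiefel--Whitney class of $M$, and by a bar the reduction modulo $2$.

\begin{thm}[Obstruction]\label{obstruction}
Let $n\ge4$, let $f:M\to M$ be continuous and put $a:=w_1+f^*w_1\in H^1(M;\Z_2)$. Suppose that there exist $\vartheta,\beta\in H^1(M;\Z)$ such that:
\begin{itemize}
\item[(i)] $f^*\vartheta=D\vartheta$ for an integer $D\ge10$,
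\item[(ii)] $f^*\beta=0$, and $\bar\beta$ is Poincar\'e dual to an element of $f_*H_{n-1}(M;\Z_2)$,
\item[(iii)] $\bar\vartheta\smile\bar\beta\smile\prod_{i=0}^{n-3}(f^{m+i})^*a\ne0$ for every $m\ge0$.
\end{itemize}
Then for every $1\le r\le\infty$, no map homotopic to $f$ is $C^r$-structurally stable.
\end{thm}

\begin{coro}\label{example}
For every $n\ge4$, some closed connected $n$-manifold has a homotopy class of self-maps which contains no $C^r$-structurally stable map, for any $1\le r\le\infty$.
\end{coro}

\begin{proof}[Proof of Corollary \ref{example}]
Let $d:=n-2$ and $X:=\R\mathbb P^d$, and let $x$ generate $H^1(X;\Z_2)$. Consider the two circle bundles $p_i:N_i\to X$ given by
\[N_0:=X\times\mathbb S^1,\qquad N_1:=(\mathbb S^d\times\mathbb S^1)/\big((y,\zeta)\sim(-y,\bar\zeta)\big),\]
and their sections $s_0,s_1$ defined by $\zeta=1$. The normal bundle of $s_0(X)$ is trivial, and that of $s_1(X)$ is the tautological line bundle.

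Let $N:=N_0\#N_1$, the sum being made away from the sections. Collapse $N$ onto the union of $N_0$, $N_1$ and an arc joining them. Send this space back to $N$ by $s_1\circ p_0$ on $N_0$, by $s_0\circ p_1$ on $N_1$, and by a path on the arc. This defines $f_0:N\to N$ with $f_0\circ s_0=s_1$ and $f_0\circ s_1=s_0$. We put
\[M:=N\times\R/\Z,\qquad f(y,\theta):=(f_0(y),11\theta).\]
Let $\vartheta$ be the class of the projection to $\R/\Z$, and $\beta$ the class of the map $M\to N\to N_0\to\mathbb S^1$. Condition (i) is clear.

The map $f_0$ factors through two copies of $X$ joined by an arc, and $H^1(X;\Z)=0$. So $f^*\beta=0$. Also $\bar\beta$ is dual to $[s_0(X)\times\R/\Z]$, which equals $f_*[s_1(X)\times\R/\Z]$ modulo $2$. This gives (ii).

Finally $a$ comes from $N$, and $s_0^*a=s_1^*a=s_0^*w_1+s_1^*w_1=x$. Hence $s_0^*(f_0^j)^*a=x$ for every $j$, and the product in (iii) takes the value $\langle x^d,[X]\rangle=1$ on $[M]$.
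\end{proof}

\begin{rema}
The manifolds of Theorem \ref{obstruction} are non-orientable. We do not know whether an orientable example exists, and we do not treat non-tangential maps in dimensions $2$ and $3$.
\end{rema}

\subsection{Links with earlier methods}
The stable maps of Theorem \ref{density} are compositions of a generic map with a long time of a gradient flow, as in \cite{Sm73,Sh}. Tangentiality is the hypothesis under which Eliashberg removed all singularities but folds \cite{El}; here we only need Hirsch's immersion theorem. The argument on covectors in Lemma \ref{norm} goes back to Ma\~n\'e \cite{Mn}. The idea of deducing injectivity of the conjugacy from a Lipschitz estimate along orbits is Robbin's \cite{Ro}. For coverings, Tikhomirov \cite{Ti} also glues local solutions of the linearized equation into an approximate right inverse. The semi-conjugacy to an expanding circle map used in Section \ref{sec:rich} is classical \cite{Fr}.

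\section{Proof of the main results}
Each of the two theorems follows from two statements. We give these here, and prove the longer ones in Sections \ref{sec:geo}--\ref{sec:rich}.

\subsection{Gradient flows and adapted maps}
By a \emph{Morse--Smale gradient flow} we mean a smooth gradient flow $(\phi_t)_t$ whose zeros are hyperbolic and whose stable and unstable manifolds are transverse. Each point $x$ lies on exactly one stable manifold and one unstable manifold. We denote their tangent spaces at $x$ by $E^s(x)$ and $E^u(x)$, so that $E^s(x)+E^u(x)=T_xM$. The set
\[K:=\{x\in M:\ E^u(x)\ne T_xM\}\]
is the complement of the basins of the sources. It is compact with empty interior.

\begin{defi}\label{adapted}
A Morin map $g$ is \emph{adapted} to the flow if $S(g)\cap K=\emptyset$ and if, for each $z\in M$, the family formed by all the following subspaces of $T_zM$ is in general position:
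\begin{itemize}
\item $E^s(z)$,
\item $T_xg(E^u(x))$, for $x\in K\cap g^{-1}(z)$,
\item $T_xg(T_x\Sigma_k)$, for $k\ge1$ and $x\in\Sigma_k\cap g^{-1}(z)$.
\end{itemize}
\end{defi}

\subsection{Proof of the density theorem}
The first statement is geometric, and is proved in Section \ref{sec:geo}.

\begin{prop}\label{geo}
Let $f$ be tangential and $\epsilon>0$. There exist a Morse--Smale gradient flow with $\dist(\phi_t(x),x)<\epsilon$ for all $x\in M$ and $t\ge0$, and a map $g$ adapted to it which is uniformly $\epsilon$-close to $f$.
\end{prop}

The second is dynamical, and is proved in Section \ref{sec:stab}.

\begin{thm}\label{stab}
If $g$ is adapted to a Morse--Smale gradient flow $(\phi_t)_t$, then $g\circ\phi_\tau$ is $C^\infty$-structurally stable for every large $\tau$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{density}]
Apply Theorem \ref{stab} to the objects given by Proposition \ref{geo}. By uniform continuity of $f$, the uniform distance from $g\circ\phi_\tau$ to $f$ tends to $0$ with $\epsilon$, independently of $\tau$.
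\end{proof}

\subsection{Proof of the obstruction theorem}
\begin{defi}
A point $z$ is \emph{rich} for an endomorphism $F$ if it is not periodic and if there are $n$ distinct singularities, each sent to $z$ by a positive iterate of $F$. It is \emph{topologically rich} if these singularities can be chosen among the points where $F$ is not locally injective.
\end{defi}

A conjugacy preserves topologically rich points.

\begin{lem}\label{countable}
A $C^\infty$-generic endomorphism has at most countably many rich points.
\end{lem}
\begin{proof}
The orbit segments joining the $n$ singularities to a rich point $z$ form a finite tree with root $z$. Let $k$ be the number of its other vertices. The $1$-jets of $F$ at these $k$ distinct points satisfy the following conditions. The target of each jet is the source of the next one in the tree, except for the predecessors of the root, whose targets coincide. Moreover $n$ of the jets have given positive coranks.

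These conditions define a submanifold of the multijet space, of codimension at least $n(k-1)+n=\dim M^k$. By the multijet transversality theorem \cite[Ch.~II, \S4]{GG}, for generic $F$ they have countably many solutions. There are countably many choices of the tree and of the coranks.
\end{proof}

Call \emph{angle} of $F$ any continuous map $\pi:M\to\R/\Z$ such that $\pi\circ F=D\pi$. The core of the argument is the following result, proved in Section \ref{sec:rich}.

\begin{thm}\label{rich}
Under the hypotheses of Theorem \ref{obstruction}, let $F$ be an endomorphism homotopic to $f$, and $\mathcal U$ a $C^\infty$-neighborhood of $F$. For uncountably many $\theta_*\in\R/\Z$, there exists $G\in\mathcal U$ with a topologically rich point at which an angle of $G$ takes the value $\theta_*$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{obstruction}]
Suppose that the homotopy class contains a $C^r$-structurally stable map. Then it contains a non-empty open set $\mathcal U\subset C^\infty(M,M)$ of mutually conjugate maps. Take $F\in\mathcal U$ as in Lemma \ref{countable}.

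The map $F$ has countably many angles. Indeed $H^1(M;\Z)$ is countable, and two homotopic angles differ by a continuous real function $u$ such that $u\circ F-Du$ is an integer $j$. Then $u':=u+j/(D-1)$ is bounded and satisfies $u'\circ F=Du'$, so $u'=0$.

Thus the values of the angles of $F$ at the rich points of $F$ form a countable set. Apply Theorem \ref{rich} with $\theta_*$ outside this set. We get $G\in\mathcal U$, a topologically rich point $z$ and an angle $\pi_G$ with $\pi_G(z)=\theta_*$. Let $h$ be a homeomorphism with $h\circ F=G\circ h$. Then $h^{-1}(z)$ is rich for $F$, and the angle $\pi_G\circ h$ of $F$ takes there the value $\theta_*$. This is a contradiction.
\end{proof}

\section{Construction of the flow and of the adapted map}\label{sec:geo}
We prove here Proposition \ref{geo}.

\subsection{A gradient flow with small orbits}
Cover $M$ by finitely many smooth closed balls $B_i$ of diameter less than $\epsilon$, with boundaries in general position. Write $B_i=\{u_i\le0\}$, where $0$ is a regular value of the smooth function $u_i$. At each point, the differentials of the $u_i$ which vanish there are independent. So a partition of unity gives a vector field $Y$ and a number $\delta>0$ such that $du_i(Y)<0$ on $\{|u_i|\le\delta\}$, for every $i$.

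Let $\sigma:\R\to\R$ be smooth and non-decreasing, with $\sigma'(0)>0$ and $\sigma'=0$ off $[-\delta,\delta]$. The function $\mu:=\sum_i\sigma\circ u_i$ satisfies $d\mu(Y)<0$ on $\bigcup_i\partial B_i$. Perturb $\mu$ to a Morse function, and choose an auxiliary metric for which $-\nabla\mu=Y$ near $\bigcup_i\partial B_i$.

By Smale's theorem \cite{Sm61}, $-\nabla\mu$ can be $C^1$-approximated by a field generating a Morse--Smale gradient flow. This field still points into each $B_i$ along its boundary. So every forward orbit stays in one ball, as required.

\subsection{Pushing the singularities off $K$}
We use two forms of the Smale--Hirsch theorem (\cite{Hi}, \cite[\S\S7.2, 8.2]{EM}). Let $\Psi:TV\to TW$ be a bundle monomorphism over a continuous map $V\to W$.
\begin{itemize}
\item[(H1)] If $\dim V=\dim W$ and $\Delta\subset V$ is a compact polyhedron of positive codimension, then near $\Delta$ one can deform $\Psi$ to the differential of a local diffeomorphism.
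\item[(H2)] If $\dim V<\dim W$ and $\Psi$ is the differential of an immersion near a compact polyhedron $\Delta$, then one can deform $\Psi$ to the differential of an immersion of $V$, without changing it near $\Delta$.
\end{itemize}
In both cases the deformation is through monomorphisms, and moves the base map by an arbitrarily $C^0$-small amount.

Take a fine smooth triangulation of $M$, with $(n-1)$-skeleton $\Delta$, and an isometric isomorphism $\Psi:TM\oplus\R\to f^*TM\oplus\R$. The unit spheres of the target bundle are $(n-1)$-connected. So the sections $\Psi(0,1)$ and $(0,1)$ are homotopic over $\Delta$, and after a homotopy of $\Psi$ we may assume that they are equal near $\Delta$.

Then $\Psi|TM$ is a monomorphism $TM\to T(M\times\R)$ over $(f,0)$, which takes its values in $TM$ near $\Delta$. Apply (H1) near $\Delta$, extend the deformation to $M$ by a cut-off, and apply (H2). We obtain an immersion $(g_1,u):M\to M\times\R$, where $g_1$ is close to $f$ and is a local diffeomorphism near $\Delta$. In particular $\dim\ker Tg_1\le1$.

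The set $S(g_1)$ meets each open $n$-simplex in a compact set, and each of these simplices contains a ball disjoint from $K$. So there is a diffeomorphism $\psi$ which preserves every simplex and sends $S(g_1)$ off $K$. The map $g_2:=g_1\circ\psi^{-1}$ satisfies
\[\dim\ker Tg_2\le1,\qquad S(g_2)\cap K=\emptyset,\]
and it is $\epsilon$-close to $f$ if the triangulation is fine enough. These conditions are open.

Let $g$ be a generic perturbation of $g_2$. Its jet is transverse to the Boardman strata, so it is a Morin map. Consider the submanifolds of the multijet spaces defined as follows: each jet either lies in a given Boardman stratum or has its source in a given unstable manifold contained in $K$, and all the targets are equal and lie in a given stable manifold. There are countably many of them, so we may assume that the multijets of $g$ are transverse to all of them. This transversality is the general position required in Definition \ref{adapted}. \qed

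\section{Transversality implies structural stability}\label{sec:stab}
We prove here Theorem \ref{stab}. The conjugacy will be built from symmetries of $g$, so that it respects the singularities automatically.

\subsection{A norm suited to long times}
For $\tau>0$ and $X\in T_xM$, put
\[\|X\|_\tau:=\min\big\{(|v|^2+|w|^2)^{1/2}:\ v\in T_{\phi_{-\tau}(x)}M,\ w\in T_xM,\ X=w-T\phi_\tau(v)\big\}.\]
This is a smooth Riemannian metric. The minimizing pair $(v,w)$ depends linearly on $X$ and smoothly on $x$. The dual norm of a covector $p$ is $(|p|^2+|p\circ T\phi_\tau|^2)^{1/2}$.

\begin{lem}\label{norm}
Let $\tau_j\to\infty$, and let $u_j\in TM$ converge to $u\in T_yM$. If $u\in E^s(y)$, then $\|T\phi_{\tau_j}(u_j)\|_{\tau_j}\to0$. If $u\in E^u(y)$, then $\|u_j\|_{\tau_j}\to0$.
\end{lem}
\begin{proof}
The flow acts on covectors by $p(t):=p\circ T\phi_{-t}$. Vectors of $E^s$ tend to zero in the future, so a covector with bounded forward orbit vanishes on $E^s$. Likewise a covector with bounded backward orbit vanishes on $E^u$. Hence only zero covectors have a bounded orbit.

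It follows that there is $C$ such that, for all $p$ and $\tau$,
\[\max_{0\le t\le\tau}|p(t)|\le C\max\big(|p(0)|,|p(\tau)|\big).\]
Otherwise there would be orbit segments of maximal norm $1$ whose ends tend to zero. The times from the maximum to both ends would tend to infinity, and a limit would be a non-zero bounded orbit.

By duality, $\|T\phi_{\tau_j}(u_j)\|_{\tau_j}=\langle p_j(0),u_j\rangle$ for an orbit with $|p_j(0)|,|p_j(\tau_j)|\le1$. Every limit point of $(p_j(0))_j$ has its forward orbit bounded by $C$, and so vanishes on $E^s(y)$. This proves the first assertion. The second is proved in the same way, with time reversed.
\end{proof}

\subsection{Infinitesimal symmetries of $g$}
Let $\mathcal L$ be the vector space of pairs $(\xi,\eta)$ of smooth vector fields on $M$ such that $Tg\circ\xi=\eta\circ g$. For $\lambda\in\mathcal L$ we write $\lambda=(\xi_\lambda,\eta_\lambda)$.

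\begin{lem}\label{lift}
Let $v\in T_zM$, and let $w_x\in T_xM$ be given for each $x\in K\cap g^{-1}(z)$. There is $(\xi,\eta)\in\mathcal L$ such that $\eta(z)-v\in E^s(z)$, and $\xi(x)-w_x\in E^u(x)$ for all these $x$.
\end{lem}
\begin{proof}
As $g$ is adapted, there is $v'\in T_zM$ which is congruent to $v$ modulo $E^s(z)$, congruent to $T_xg(w_x)$ modulo $T_xg(E^u(x))$ for each $x\in K\cap g^{-1}(z)$, and which belongs to $T_xg(T_x\Sigma_k)$ for each $x\in\Sigma_k\cap g^{-1}(z)$. Since $Tg$ is invertible on $K$, it suffices to find $(\xi,\eta)\in\mathcal L$ with $\eta(z)=v'$.

At each singular preimage $x$ of $z$, of type $k$, take a normal form \eqref{morin} and call \emph{essential} the first $k$ coordinates of its target. Their differentials at $z$ form a basis of the annihilator of $T_xg(T_x\Sigma_k)$. By general position, the differentials of all the essential coordinates are independent at $z$, and they vanish on $v'$. So there is a vector field $\eta$ near $z$, with $\eta(z)=v'$, along which all the essential coordinates are constant.

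In each normal form we have $\eta=\sum_{i\ge k}\eta_i\,\partial/\partial u_i$, which lifts to $\sum_{i\ge k}(\eta_i\circ g)\,\partial/\partial u_i$. The field $\eta$ also lifts near each regular preimage. This defines $\xi$ on the preimage of a small neighborhood of $z$. We conclude by multiplying $\eta$ by a bump function $b$ and $\xi$ by $b\circ g$.
\end{proof}

\begin{lem}\label{solver}
There exist a finite-dimensional subspace $V\subset\mathcal L$ and smooth $V$-valued $1$-forms $A,B$ on $M$, with $\operatorname{supp}B\cap S(g)=\emptyset$, such that the following holds for every large $\tau$. For any $z\in M$, and any vectors $v\in T_zM$ and $w_x\in T_xM$ $(x\in g^{-1}(z))$ of length at most $1$, the element
\[\lambda:=A(z)v+\sum_{x\in g^{-1}(z)}B(x)w_x\]
satisfies
\begin{equation}\label{quarter}
\|T\phi_\tau(\eta_\lambda(z)-v)\|_\tau\le\tfrac14\quad\text{and}\quad\|\xi_\lambda(x)-w_x\|_\tau\le\tfrac14\quad\text{for all }x\in g^{-1}(z).
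\end{equation}
\end{lem}
\begin{proof}
Fix $z_*\in M$. Let $\sigma_1,\dots,\sigma_p$ be the local inverses of $g$ at the points of $K\cap g^{-1}(z_*)$. Choose the solution in Lemma \ref{lift} to depend linearly on the data. By parallel transport this gives, for $z$ near $z_*$, linear maps
\[R_z:\ T_zM\oplus\bigoplus_iT_{\sigma_i(z)}M\to\mathcal L,\]
which depend smoothly on $z$ and have a common finite-dimensional image.

We claim that $\lambda=R_z\big(v,(w_{\sigma_i(z)})_i\big)$ satisfies \eqref{quarter} for all $z$ in some neighborhood of $z_*$ and all large $\tau$. If not, take counterexamples with $z_j\to z_*$ and $\tau_j\to\infty$, and extract so that the arguments of $R_{z_j}$ converge. Then $\eta_{\lambda_j}(z_j)-v_j$ tends to a vector of $E^s(z_*)$. By Lemma \ref{norm}, the first inequality holds for large $j$.

So the second one fails at some $x_j\in g^{-1}(z_j)$. We may assume that $x_j$ tends to $x\in g^{-1}(z_*)$ and that $w_{x_j}$ converges. If $x\in K$, then $x_j=\sigma_i(z_j)$ for large $j$ and a fixed $i$, so the limit of $\xi_{\lambda_j}(x_j)-w_{x_j}$ is in $E^u(x)$. If $x\notin K$ this is also true, because $E^u(x)=T_xM$. Lemma \ref{norm} gives a contradiction, and the claim follows.

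Cover $M$ by finitely many such neighborhoods, and average the maps $R_z$ by a partition of unity in the variable $z$. The conditions \eqref{quarter} are convex in $\lambda$, so they are preserved. The average has the required form, with $B$ supported in the images of the local inverses.
\end{proof}

\subsection{Construction of a semi-conjugacy}
Fix $\tau$ as in Lemma \ref{solver} and a norm on $V$. Put $\phi:=\phi_\tau$ and $F:=g\circ\phi$.

If $F'$ is $C^\infty$-close to $F$, Theorem \ref{mather} gives $F'\circ\phi^{-1}=k_2\circ g\circ k_1$. So $F'$ is conjugate to $g\circ\phi'$, where the diffeomorphism $\phi':=k_1\circ\phi\circ k_2$ is close to $\phi$. It is therefore enough to find continuous maps $h$ and $\tilde h$, with $h$ a homeomorphism, such that
\begin{equation}\label{conj}
h\circ g=g\circ\tilde h\qquad\text{and}\qquad\tilde h\circ\phi=\phi'\circ h.
\end{equation}
Indeed these give $h\circ F=(g\circ\phi')\circ h$.

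For $\mu\in V$, let $\tilde\Phi_\mu$ and $\Phi_\mu$ be the time-one maps of $\xi_\mu$ and $\eta_\mu$. They satisfy $g\circ\tilde\Phi_\mu=\Phi_\mu\circ g$. Hence for any continuous map $\lambda:M\to V$, the first equation of \eqref{conj} is satisfied by
\[h(z):=\Phi_{\lambda(z)}(z),\qquad\tilde h(x):=\tilde\Phi_{\lambda(g(x))}(x).\]

Let $\chi^0(M)$ be the space of continuous vector fields, with the norm $\sup_x\|X(x)\|_\tau$. For $X\in\chi^0(M)$, the minimizing pairs define continuous vector fields $v$ and $w$ such that
\[X(x)=w(x)-T\phi(v(z)),\qquad|v(z)|,|w(x)|\le\|X(x)\|_\tau,\qquad\text{where }z=\phi^{-1}(x).\]
We look for $\lambda$ in the form
\begin{equation}\label{J}
\lambda(z)=JX(z):=A(z)v(z)+\sum_{y\in g^{-1}(z)}B(y)w(y).
\end{equation}
As $B$ has compact support in the regular set of $g$, the operator $J:\chi^0(M)\to C^0(M,V)$ is well defined and bounded.

For small $\mu,\mu'\in V$ and $z=\phi^{-1}(x)$, define $Q(x,\mu,\mu')\in T_xM$ by
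\[\exp_x^{-1}\big(\tilde\Phi_\mu(x)\big)-\exp_x^{-1}\big(\phi'\circ\Phi_{\mu'}(z)\big)=\xi_\mu(x)-T\phi(\eta_{\mu'}(z))+Q(x,\mu,\mu').\]
The second equation of \eqref{conj} then becomes
\begin{equation}\label{fixed}
X(x)=NX(x)-Q\big(x,\lambda(g(x)),\lambda(z)\big),
\end{equation}
where $\lambda=JX$ and $N$ is the linear operator
\begin{equation}\label{N}
NX(x):=\big[w(x)-\xi_{\lambda(g(x))}(x)\big]-T\phi\big[v(z)-\eta_{\lambda(z)}(z)\big].
\end{equation}
By \eqref{quarter}, applied at $g(x)$ and at $z$, we have $\|N\|\le1/2$.

Let $\rho>0$ be small. In the rest of this section, the constants in $O(\cdot)$ depend neither on $\rho$ nor on $\phi'$. If $\phi'=\phi$, then $Q$ and its first derivatives vanish on $M\times\{(0,0)\}$. So on $\{|\mu|,|\mu'|\le\|J\|\rho\}$, the map $Q$ is $O(\rho^2)$ and its first derivatives in all the variables are $O(\rho)$. These bounds persist if $\phi'$ is close enough to $\phi$, depending on $\rho$.

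Thus the right-hand side of \eqref{fixed} sends the ball of radius $\rho$ of $\chi^0(M)$ into itself, with Lipschitz constant $1/2+O(\rho)$. Its fixed point $X$ gives a solution $(h,\tilde h)$ of \eqref{conj}, at distance $O(\rho)$ from the identity.

\subsection{Injectivity}
Consider the compact sets
\[\mathcal R:=\{(z,z'):h(z)=h(z')\},\qquad\tilde{\mathcal R}:=\{(x,x'):\tilde h(x)=\tilde h(x')\}.\]
Let $\delta=O(\rho)$ be the largest distance between the two points of a pair of $\mathcal R\cup\tilde{\mathcal R}$. We shall prove that $\delta=0$. Fix a compact neighborhood $C$ of $\operatorname{supp}B$ disjoint from $S(g)$. For $\rho$ small, we have:
\begin{itemize}
\item[(a)] $(z,z')\in\mathcal R$ if and only if $(\phi(z),\phi(z'))\in\tilde{\mathcal R}$;
\item[(b)] if $(x,x')\in\tilde{\mathcal R}$, then $(g(x),g(x'))\in\mathcal R$;
\item[(c)] if $(z,z')\in\mathcal R$ and $y\in C\cap g^{-1}(z)$, then $z'$ has a unique preimage $y'$ near $y$, and $(y,y')\in\tilde{\mathcal R}$. Each preimage of $z'$ in $\operatorname{supp}B$ is obtained in this way exactly once.
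\end{itemize}
Properties (a) and (b) follow from \eqref{conj}. For (c), note that $g$ is a diffeomorphism on balls of a fixed radius centered in $C$. The points $\tilde h(y)$ and $\tilde h(y')$ lie in such a ball and have the same image, so they are equal.

For a vector field $u$ and a pair $(x,x')$, let $\Delta u(x)$ be the difference between $u(x)$ and the parallel transport of $u(x')$ to $x$. Let $\omega$ be the maximum of $\|\Delta X(x)\|_\tau$ over $\tilde{\mathcal R}$. We have $|\Delta w|\le\omega+O(\rho\delta)$ on $\tilde{\mathcal R}$ and, by (a), $|\Delta v|\le\omega+O(\rho\delta)$ on $\mathcal R$. By \eqref{J} and (c), each pair $(z,z')\in\mathcal R$ satisfies
\begin{equation}\label{dl}
\lambda(z)-\lambda(z')=A(z)\Delta v(z)+\sum_{y\in C\cap g^{-1}(z)}B(y)\Delta w(y)+O(\rho\delta)=O(\omega+\rho\delta).
\end{equation}

Now let $(x,x')\in\tilde{\mathcal R}$. Subtract the expressions \eqref{N} at $x$ and $x'$, and use \eqref{dl} for the pairs $(g(x),g(x'))$ and $(\phi^{-1}(x),\phi^{-1}(x'))$. Up to $O(\rho\delta)$, we get the two brackets of \eqref{N} with $v,w$ replaced by $\Delta v,\Delta w$. If $x\in C$, its partner in (c) for the pair $(g(x),g(x'))$ is $x'$, so $\Delta w(x)$ has only one meaning in the first bracket. Therefore \eqref{quarter} applies to each bracket, and
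\[\|\Delta(NX)(x)\|_\tau\le\omega/2+O(\rho\delta).\]
By \eqref{fixed}, \eqref{dl} and the bound on the derivatives of $Q$, we obtain $\omega\le\omega/2+O(\rho\delta)+O(\rho\omega)$. Hence $\omega=O(\rho\delta)$.

Finally, if $(z,z')\in\mathcal R$, then $z=\Phi_{\lambda(z)}^{-1}(h(z))$ and $z'=\Phi_{\lambda(z')}^{-1}(h(z))$. Thus $\dist(z,z')=O(|\lambda(z)-\lambda(z')|)=O(\rho\delta)$. With (a), this gives $\delta=O(\rho\delta)$, so $\delta=0$ if $\rho$ is small.

The map $h$ is therefore injective. By invariance of domain it is a homeomorphism of $M$. This proves Theorem \ref{stab}. \qed

\section{Creation of rich points}\label{sec:rich}
We prove here Theorem \ref{rich}. Put $d:=n-2\ge2$ and $S:=S(F)$.

Here is the plan. Cohomology provides exponentially many orbits which start on $S$ and end near $d$ consecutive singularities. This makes $n-1$ singularities, and one more is needed. By the pigeonhole principle, four of these orbits end at nearly symmetric positions on a line. After a small correction, two of the final singularities can be used to merge the four orbits. We lose these two singularities and gain three starting points.

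\subsection{Reduction to a finite problem}
Let $\pi_0:M\to\R/\Z$ be a smooth map representing $\vartheta$. By (i), $\pi_0\circ F-D\pi_0$ lifts to a smooth real function $\psi$. The map
\[\pi:=\pi_0+\sum_{j\ge0}D^{-j-1}\,\psi\circ F^j\]
is an angle of $F$ and represents $\vartheta$. It is H\"older continuous, since the $j$-th term is $O(D^{-j})$ and its Lipschitz constant grows at most exponentially.

We may assume that $\mathcal U$ consists of the maps whose $r$-jet is everywhere $\epsilon$-close to that of $F$, for some finite $r\ge2$ and a small $\epsilon>0$. Then perturbations in $\mathcal U$ with disjoint supports can be superposed within $\mathcal U$. For $G\in\mathcal U$, the same formula, with the lift close to $\psi$, defines an angle $\pi_G$. If $G=F$ on the forward orbit of a point, then $\pi_G=\pi$ at this point.

We write numbers in base $D$, using only the digits $0,2,4,6,8$. If two such expansions first differ at the $i$-th digit, the numbers are at distance at least $D^{-i}$ in $\R/\Z$. Let $\mathcal C$ be the Cantor set of numbers with digits in $\{0,2\}$. The compact set $P:=\pi^{-1}(\mathcal C)$ satisfies $F(P)\subset P$.

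We prove the theorem for each irrational $\theta_*\in\mathcal C$. Let $\theta$ be the number whose expansion consists of $d$ digits $8$ followed by that of $\theta_*$. Put
\[Z:=\pi^{-1}(\theta)\cap\bigcap_{i=0}^{d-1}F^{-i}(S).\]
For $z\in Z$ we write $z_i:=F^i(z)$. So $z_0,\dots,z_{d-1}$ are singular, and $\pi(z_d)=\theta_*$.

\begin{claim}\label{claim}
There exist $z\in Z$ and $G\in\mathcal U$, equal to $F$ on $P$, such that $n$ distinct singularities of $G$ lying outside $P$ are sent to $z_d$ by iterates of $G$.
\end{claim}

The claim implies Theorem \ref{rich}. Indeed, an arbitrarily small change of the $2$-jets at these $n$ points turns them into folds, without changing $G$ on $P$ or on the orbit segments leading to $z_d$. Folds are not locally injective. Moreover $\pi_G(z_d)=\theta_*$ is irrational, so $z_d$ is not periodic.

\subsection{Merging four points}
Let $I$ be the open arc of radius $D^{-d-4}$ centered at $\theta$. For $0\le i<d$, put $W_i:=\pi^{-1}(D^iI)$. The sets $W_0,\dots,W_{d-1},P$ have pairwise disjoint closures.

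\begin{lem}\label{merge}
For each $z\in Z$, there exist a coordinate ball $U_z\subset W_0$ centered at $z$ and a non-empty open set $\mathcal D_z$ of unoriented directions of $\R^n$ with the following properties.
\begin{itemize}
\item[(a)] For each $y\in U_z$, there is $G\in\mathcal U$, equal to $F$ off a compact subset of $W_0$, such that $y\in S(G)$ and $G(y)=z_1$.
\item[(b)] Let $y_1,\dots,y_4\in U_z$ lie on a line with direction in $\mathcal D_z$, and satisfy $y_2-y_1=y_4-y_3$. Then there is $G\in\mathcal U$, equal to $F$ off a compact subset of $W_0\cup W_1$, such that $G^2(y_i)=z_2$ for all $i$.
\end{itemize}
\end{lem}
\begin{proof}
Property (a) holds on any small enough ball: precompose $F$ with the translation sending $y$ to $z$, cut off in a fixed neighborhood of $z$.

For (b), take a non-zero $v\in\ker T_{z_1}F$. A small change of the $2$-jet of $F$ at $z$, supported in $W_0$, gives $F_1\in\mathcal U$ with a fold at $z$, such that $F_1(z)=z_1$ and $v\notin\operatorname{Im}T_zF_1$. In charts centered at $z$ and $z_1$ we have
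\[F_1(s,u)=(s^2,u),\qquad(s,u)\in\R\times\R^{n-1},\]
and $v$ is a multiple of some $(1,c)$. Replace $u$ by $u-cs^2$ in the source chart and by $u-cs$ in the target chart. The form of $F_1$ is unchanged, and $v$ becomes tangent to the $s$-axis. Let $U_z$ be a small ball of the source chart, and $\mathcal D_z$ a small neighborhood of the direction of the $s$-axis.

Given the $y_i$, a Euclidean motion close to the identity sends their line to the $s$-axis, and the point $(y_1+y_4)/2=(y_2+y_3)/2$ to the origin. Precompose $F_1$ with this motion, cut off in a fixed neighborhood of $z$. The new map sends $y_1,y_4$ to a point $(s_1,0)$ and $y_2,y_3$ to a point $(s_2,0)$, with $s_1,s_2$ small.

In a chart centered at $z_2$, the curve $s\mapsto F(s,0)$ and its derivative vanish at $s=0$. So the affine function of $s$ which agrees with this curve at $s_1$ and $s_2$ has small coefficients; we take it constant if $s_1=s_2$. Subtract it from $F$ near $z_1$, using a fixed bump function. The four points are now sent to $z_2$. The last two perturbations tend to zero as $U_z$ and $\mathcal D_z$ shrink.
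\end{proof}

\subsection{Itineraries with slow recurrence}
Let $k$ be a large integer, $\ell:=\lfloor\log_2k\rfloor+2$ and $m:=k\ell$. Let $e=(e_1,\dots,e_k)\in\{0,1\}^k$. For $1\le j\le k$, let $b_j$ be the following block of length $\ell$: the digit $4+2e_j$, followed by the binary expansion of $j$ on $\ell-1$ places, written with the digits $0$ and $2$.

For $0\le t\le m$, let $\theta^e_t$ be the number whose expansion consists of the last $t$ digits of the word $b_k\cdots b_1$, followed by the expansion of $\theta$. Let $I^e_t$ be the open arc of radius $D^{-d-4-t}$ centered at $\theta^e_t$. We put
\[V^e_t:=\pi^{-1}(I^e_t)\quad(0\le t\le m),\qquad V^e_{m+1}:=F^{-1}(V^e_m).\]
Then $V^e_0=W_0$ and $F(V^e_t)\subset V^e_{t-1}$.

\begin{lem}\label{separation}
There is $c>0$ such that the following holds for large $k$, with $\varrho:=k^{-c}$. For $1\le t\le m+1$, the set $V^e_t$ is at distance greater than $\varrho$:
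\begin{itemize}
\item from $P\cup W_0\cup\dots\cup W_{d-1}$,
\item from $V^{e'}_{t'}$, for all $e'$ and all $t'\ne t$,
\item from $V^{e'}_t$, if $t=j\ell$ and $e_j\ne e'_j$.
\end{itemize}
\end{lem}
\begin{proof}
Suppose first that $t,t'\le m$. Write $t=j\ell+i$ with $0\le i<\ell$. The expansion of $\theta^e_t$ begins with exactly $i$ digits in $\{0,2\}$. Next comes the digit $8$ if $j=0$, and the block $b_j$ otherwise. So the first $2\ell$ digits determine $t$. Moreover the first digit $8$ is at position $t+1$.

Hence for $t<t'$, the numbers $\theta^e_t$ and $\theta^{e'}_{t'}$ differ within their first $\min(2\ell,t+1)$ digits. The same is true of $\theta^e_t$ and any element of $\mathcal C$. In the other cases of the statement, the centers of the arcs differ at the first digit. Given the radii of the arcs, the corresponding subsets of $\R/\Z$ are always at distance at least $\frac12D^{-2\ell}$. As $\ell=O(\log k)$ and $\pi$ is H\"older, the bound follows.

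To treat the index $m+1$, apply the Lipschitz map $F$ to both sets. This brings us back to the previous cases; note that $I^e_m$ is also far from $D^dI$, because $\theta^e_m$ begins with $4$ or $6$.
\end{proof}

\subsection{Singular orbits forced by the homotopy class}
\begin{prop}\label{orbits}
There is a finite union $\Gamma$ of compact segments, each contained in some $U_z$ and with direction in $\mathcal D_z$, with the following property. For every $k$ and every $e\in\{0,1\}^k$, there are points $x^e_t\in V^e_t$, $0\le t\le m+1$, such that
\[x^e_{m+1}\in S,\qquad F(x^e_t)=x^e_{t-1}\quad(t\ge1),\qquad x^e_0\in\Gamma.\]
\end{prop}
\begin{proof}
Homology and cohomology are taken modulo $2$, except for the class $\beta$.

We first show that $\bar\beta$ vanishes on $M\setminus F(S)$. Let $\gamma$ be a loop in this set. Over the component which contains $\gamma$, the map $F$ is a finite covering, possibly empty. If it is not empty, a positive multiple of $\gamma$ lifts to a loop. Since $F^*\beta=0$ in integral cohomology, we get $\beta(\gamma)=0$. If it is empty, $\gamma$ misses $F(M)$, which by (ii) carries a cycle dual to $\bar\beta$. So $\bar\beta(\gamma)=0$ in both cases.

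The class $a$ vanishes on $M\setminus S$, where $TF$ identifies $TM$ with $F^*TM$. Lift it to $\tilde a\in H^1(M,M\setminus S)$. For $\alpha\in\R/\Z$, let $o_\alpha$ generate $H^1\big(\R/\Z,(\R/\Z)\setminus\{\alpha\}\big)$. We put
\[\kappa:=\pi^*o_\theta\smile\prod_{i=0}^{d-1}(F^i)^*\tilde a\ \in H^{n-1}(M,M\setminus Z).\]
By excision, $\kappa$ defines a compactly supported class on $O:=\bigcup_{z\in Z}U_z$. Its Poincar\'e dual in $H_1(O)$ is a finite sum of loops.

As $\mathcal D_z$ is open, it contains $n$ independent directions. So any two points of the ball $U_z$ are joined within $U_z$ by finitely many segments with directions in $\mathcal D_z$. Therefore the loops can be replaced by homotopic loops made of such segments. Let $\Gamma$ be their union.

Let $\kappa_0$ be the image of $\kappa$ in $H^{n-1}_c(W_0)$. Poincar\'e duality commutes with inclusions of open sets. Hence $\kappa_0$ comes from $H^{n-1}_c(O')$, for every open set $O'$ with $\Gamma\subset O'\subset W_0$.

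Now fix $k$ and $e$. The set $V^e_m$ is open and closed in $F^{-m}(W_0)$, so $F^m:V^e_m\to W_0$ is proper. Let $\kappa_e\in H^{n-1}_c(V^e_m)$ be the pull-back of $\kappa_0$. Since $\pi\circ F^m=D^m\pi$, the class $\kappa_e$ is obtained by excision from $\pi^*o_{\theta^e_m}\smile\prod_i(F^{m+i})^*\tilde a$. Its image in $H^{n-1}(M)$ is thus $\bar\vartheta\smile\prod_i(f^{m+i})^*a$. By (iii), $\bar\beta\smile\kappa_e\ne0$ in $H^n_c(V^e_m)$.

The set $F^m(V^e_m\cap F(S))$ is closed in $W_0$. If it missed $\Gamma$, we could take its complement in $W_0$ as $O'$. Then $\kappa_e$ would come from $H^{n-1}_c(V^e_m\setminus F(S))$, and so $\bar\beta\smile\kappa_e=0$. Hence this set meets $\Gamma$, which gives the required orbit.
\end{proof}

\subsection{Proof of Claim \ref{claim}}
Suppose that the claim is false. Take $k=q^3$, with $q$ a large integer, and fix an orbit $(x^e_t)_t$ for each $e$. Constants below are independent of $q$.

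Let $\nu:=\varrho^{r+1}$; this is a fixed negative power of $k$. For $1\le t\le m$, we read $F$ in the exponential charts centered at $x^e_t$ and $x^e_{t-1}$. A \emph{move at $x^e_t$} consists either in adding to $F$ a constant or a linear map of norm at most $\nu$, or in precomposing $F$ with a linear map $\nu$-close to the identity. This is done on the ball of radius $\varrho/4$, and cut off within the ball of radius $\varrho/2$.

The $C^r$-size of a move is $O(\nu\varrho^{-r})=O(\varrho)$, so it stays in $\mathcal U$. By Lemma \ref{separation}, a move at $x^e_t$ affects no point within $\varrho/2$ of the sets listed there. In particular it can be superposed with a perturbation given by Lemma \ref{merge}. The latter affects no point within $\varrho/2$ of a set $V^{e'}_{t'}$ with $t'\ge1$.

\paragraph{Step 1: the orbits have controlled inverse branches.}
For $1\le t\le m$, the map $T_{x^e_t}F$ has an inverse of norm at most $1/\nu$. Otherwise a move makes $x^e_t$ singular without changing its image. We then apply Lemma \ref{merge}(a) to $y=x^e_0$, with $z$ such that $x^e_0\in U_z$. The $n$ distinct points
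\[x^e_{m+1},\ x^e_t,\ x^e_0,\ z_1,\dots,z_{d-1}\]
are now singular, lie outside $P$ and are sent to $z_d$, contrary to our assumption.

By the inverse function theorem, there is a fixed power $\Lambda$ of $k$ with the following properties. The map $F$ is injective on the ball of radius $\Lambda^{-1}$ around $x^e_t$. It has an inverse branch through $x^e_t$, defined on the ball of radius $\Lambda^{-1}$ around $x^e_{t-1}$, whose first two derivatives are bounded by $\Lambda$. By composition we get, for $t\le m$, an inverse branch $H^e_t$ of $F^t$ on the ball of radius $\Lambda^{-t}$ around $x^e_0$, with
\begin{equation}\label{branch}
H^e_t(x^e_0)=x^e_t,\qquad\|dH^e_t\|\le\Lambda^t,\qquad\|d^2H^e_t\|\le\Lambda^{3t}.
\end{equation}
We note that $\Lambda^m=\exp(O(k\log^2k))$ and $\Lambda^{q\ell}=\exp(O(q\log^2q))$.

\paragraph{Step 2: the endpoints are not too close.}
If $e\ne e'$, then
\begin{equation}\label{gap}
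\dist(x^e_0,x^{e'}_0)\ge\exp(-k^2).
\end{equation}
Suppose not, and let $t=j\ell$ with $e_j\ne e'_j$. By \eqref{branch}, the point $H^e_i(x^{e'}_0)$ is $\nu$-close to $x^e_i$ for each $i<t$. So a move at $x^e_t$ sends $x^e_t$ to $H^e_{t-1}(x^{e'}_0)$. This move does not affect the orbit $(x^{e'}_i)_i$. Both $x^e_{m+1}$ and $x^{e'}_{m+1}$ are now sent to $x^{e'}_0$, and they are distinct because $x^e_t\ne x^{e'}_t$. Lemma \ref{merge}(a) then gives the $n$ singularities
\[x^e_{m+1},\ x^{e'}_{m+1},\ x^{e'}_0,\ z_1,\dots,z_{d-1},\]
again contrary to our assumption.

\paragraph{Step 3: two gaps are almost equal.}
Let $L$ be the number of segments of $\Gamma$, and orient each of them. Fix $u\in\{0,1\}^q$. There are $2^{k-q}$ words $e$ with $(e_1,\dots,e_q)=u$, and for at least $2^{k-q}/L$ of them the orbit ends on one and the same segment. Two of these words, $e$ and $e'$, satisfy
\[\dist(x^e_{q\ell},x^{e'}_{q\ell})=O\big(2^{-(k-q)/n}\big).\]
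Since $F$ is Lipschitz and $k=q^3$, we get $\dist(x^e_t,x^{e'}_t)\le\exp(-q^2)$ for all $t\le q\ell$. By the local injectivity in Step 1 and induction on $t$,
\begin{equation}\label{twin}
x^{e'}_t=H^e_t(x^{e'}_0)\qquad\text{for }t\le q\ell.
\end{equation}
Let $v$ be the unit vector of the segment in its chart. Exchanging $e$ and $e'$ if necessary, we write $x^{e'}_0=x^e_0+\delta_uv$ with $\delta_u>0$. By \eqref{gap},
\[\exp(-2q^6)\le\delta_u\le\exp(-q^2/2).\]

So the $2^q$ numbers $\log\delta_u$ lie in an interval of length $2q^6$. Hence there are $u\ne\tilde u$, associated with the same segment, such that
\begin{equation}\label{match}
|\delta_{\tilde u}-\delta_u|\le2^{-q/2}\delta_u.
\end{equation}
Let $(e,e')$ and $(\tilde e,\tilde e')$ be the corresponding pairs of words, and $U_z$ the chart of the segment.

\paragraph{Step 4: the gaps can be made equal.}
Choose $j\le q$ with $u_j\ne\tilde u_j$, and let $t:=j\ell$. In the exponential chart centered at $x^e_t$, consider the curve
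\[\gamma(s):=H^e_t(x^e_0+sv),\qquad0\le s\le2\delta_u.\]
We have $\gamma(0)=0$, and $\gamma(\delta_u)=x^{e'}_t$ by \eqref{twin}. As $F$ is Lipschitz and $\Lambda$ is large, $|\gamma'(0)|\ge\Lambda^{-t}$. By \eqref{branch}, $|\gamma''|=O(\Lambda^{3t})$. Since $\delta_u\Lambda^{4q\ell}$ tends to zero, $|\gamma'(s)-\gamma'(0)|\le|\gamma'(0)|/2$ on the whole curve. With \eqref{match}, this gives
\[|\gamma(\delta_{\tilde u})-\gamma(\delta_u)|\le3\cdot2^{-q/2}|\gamma(\delta_u)|\le\nu\,|\gamma(\delta_u)|.\]
The last inequality holds because $\nu$ is only polynomially small in $q$.

So some linear map, $\nu$-close to the identity, sends $\gamma(\delta_u)$ to $\gamma(\delta_{\tilde u})$. We make the move at $x^e_t$ which precomposes $F$ with it. The orbit of $x^e_{m+1}$ is unchanged, since the origin is fixed. By Lemma \ref{separation} and the choice of $j$, the orbits of $x^{\tilde e}_{m+1}$ and $x^{\tilde e'}_{m+1}$ are unchanged too. After reaching $x^{e'}_t$, the orbit of $x^{e'}_{m+1}$ now follows the points $H^e_i(x^e_0+\delta_{\tilde u}v)$, $i<t$, which are $\varrho/2$-close to the $x^e_i$. Therefore the four distinct singularities $x^e_{m+1},x^{e'}_{m+1},x^{\tilde e}_{m+1},x^{\tilde e'}_{m+1}$ are sent respectively to
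\[y_1=x^e_0,\qquad y_2=y_1+\delta_{\tilde u}v,\qquad y_3=x^{\tilde e}_0,\qquad y_4=y_3+\delta_{\tilde u}v.\]
These points lie on one line with direction in $\mathcal D_z$. They belong to $U_z$, because the segment is compact in $U_z$ and $\delta_{\tilde u}$ is small.

By Lemma \ref{merge}(b), a further perturbation supported in $W_0\cup W_1$ sends the four points to $z_2$. The four starting points, together with the $d-2$ points $z_2,\dots,z_{d-1}$, are then $n$ distinct singularities outside $P$ which are sent to $z_d$. This contradicts our assumption. Claim \ref{claim} follows, and with it Theorem \ref{rich}. \qed

\end{document}
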